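# Tight exponents for range searching among curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We want to store $n$ polygonal curves in $\mathbb R^d$, each with a constant number of vertices, so that the $k$ curves within continuous Fréchet distance $\rho$ of a query curve can be reported in time $Q+O(k)$. Afshani and Driemel proved that a pointer machine needs about $(n/Q)^2$ space for this task. They nearly matched the bound in one case: planar curves, near-linear space, and a radius known in advance.

We determine the entire trade-off in the plane when the radius is part of the query. Up to factors $n^\varepsilon$, the optimal space is
$$\max\{\,n^3/Q^3,\ n^{5/2}/Q^2,\ n\,\}.$$
For every $d\ge3$ we determine both ends of the trade-off. With near-linear space the optimal query time is $n^{1-1/(2d)}$, and with polylogarithmic query time the optimal space is $n^{2d}$. The endpoint bounds come from a general argument which shows that, for a nondegenerate algebraic predicate, two levels already force the exponents predicted by counting parameters. We also prove that under dynamic time warping the corresponding parameter count grows linearly with the number of vertices.

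## 1 Introduction

A basic operation on a collection of trajectories is to retrieve those that resemble a given one. If resemblance is measured by the Fréchet distance, this is range searching with metric balls as ranges. Afshani and Driemel [AD18] began the study of its space/query-time trade-off. They observed that the Fréchet decision is a Boolean combination of predicates on a few vertices each, so that a multilevel data structure can treat one predicate per level. They also proved that the logarithmic factors lost in such structures must accumulate with the number of levels.

The polynomial part of the trade-off remained open. Their structure for the continuous distance needs planar curves and a radius fixed at preprocessing time. Their lower bound has the exponent of planar simplex range searching, whatever the dimension of the curves.

**Counting parameters.** Suppose that every predicate reads at most $p$ real parameters of the input and $q$ real parameters of the query. Polynomial partitioning then gives query time about $n^{1-1/p}$ with near-linear space, and very fast queries with space about $n^q$. This count can be far too pessimistic for reporting. A disk has three parameters, yet points in a disk can be reported in logarithmic time with near-linear space. The Fréchet predicates are one-sided conditions of a similar kind, so one might hope for similar savings.

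**Question 1.** *What are the optimal exponents for range searching among curves? More generally, can a multilevel data structure beat the parameter count of its predicates?*

We show that at the two ends of the trade-off it cannot, as soon as there are two levels. For the Fréchet distance in $\mathbb R^d$, $d\ge3$, the correct count is $2d$. Between the two ends the parameter count can be beaten, and in the plane we determine by exactly how much.

## 2 Definitions and Problem Statement

A polygonal curve $A$ in $\mathbb R^d$ is given by its vertices $A_1,A_2,\dots$, consecutive ones being distinct. We also view it as a map $A:[0,1]\to\mathbb R^d$. The *continuous Fréchet distance* is
$$d_F(A,B)=\min_{f,g}\ \max_{\tau\in[0,1]}\|A(f(\tau))-B(g(\tau))\|,$$
where $f,g$ are continuous nondecreasing surjections of $[0,1]$.

A *traversal* is a sequence of index pairs that leads from $(1,1)$ to the pair of last indices and increases one or both indices by one in each step. The *dynamic time warping* distance $\mathrm{DTW}(A,B)$ is the minimum of $\sum_{(i,j)\in T}\|A_i-B_j\|$ over all traversals $T$.

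**Problem 1 (Continuous Fréchet Queries).** Store $n$ curves in $\mathbb R^d$ with at most $t$ vertices each. Given a curve $B$ with at most $t$ vertices, report all stored curves $A$ with $d_F(A,B)\le\rho$. In the *fixed-radius* version, $\rho>0$ is known at preprocessing time. In the *query-radius* version, it arrives with $B$.

**Problem 2 (DTW Queries).** This is Problem 1 with $\mathrm{DTW}$ in place of $d_F$.

**Problem 3 (Two-Level Problem).** Fix a real polynomial $F(x,z)$, where $x\in\mathbb R^p$ and $z\in\mathbb R^q$. A pair $(x,x')$ *matches* a pair $(z,z')$ if $F(x,z)\ge0$ and $F(x',z')\ge0$. Store $n$ pairs of one kind. Given a pair of the other kind, report its matches.

Throughout, $d$, $t$, $F$ and $\varepsilon>0$ are fixed, and hidden constants may depend on them. The output size is $k$.

**The pointer machine model.** A data structure is a rooted directed graph of out-degree at most two, in which each node holds at most one input element. A query follows edges from the root and must reach a copy of every element that it reports. The structure has space $S=S(n)$ and query time $Q+O(k)$, with $Q=Q(n)$, if on at most $n$ elements it has at most $S$ nodes and every query visits at most $Q+\beta k$ nodes, for a constant $\beta$. We assume $S\ge n$ and $Q\ge1$.

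Our lower bounds count only nodes. Our upper bounds also count arithmetic operations and comparisons on real numbers. We do not analyze preprocessing time.

## 3 Related Work

For the fixed-radius planar version of Problem 1, Afshani and Driemel [AD18] obtain near-linear space and query time $\sqrt n\log^{O(t^2)}n+O(k)$. Their open problems include the following.

- Can their lower bound be matched when queries are fast?
- Is query time close to $n^{1-1/d}$ possible with near-linear space for $d\ge3$? They suspected that it is not.
- Do stronger lower bounds hold in higher dimensions?
- What is possible under dynamic time warping?

For arbitrary $d$ and a query radius, Cheng and Huang [CH24] obtain logarithmic query time with space $n^{O(d^4t^2\log(dt))}$; see also [BCDH]. Blank and Driemel [BD24] treat $d=1$ through rectangle stabbing.

The closest lower bounds are those of Afshani and Cheng. They show that parameter counting is essentially optimal for several particular families of ranges, including annuli and polynomial slabs [AC23] and ranges defined by arbitrary polynomials of a given degree [AC22]. Like us, they use thin ranges obtained by perturbing a fixed one. Our argument needs only the first derivative of the perturbation, which is why it applies to arbitrary families and to the Fréchet predicates.

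Our data structures use polynomial partitioning [G15] in the manner of [AMS13, AAEZ21]. Ezra and Sharir [ES22] used it to get space about $n^{3/2}$ and query time about $n^{1/2}$ for ray shooting among triangles in $\mathbb R^3$, and from this the trade-off $n^{5/2}/Q^2$ for smaller space. Section 7.2 adapts their idea of partitioning the ambient space.

## 4 Our Results

**(i) The plane.** For the query-radius version with $d=2$ and $t\ge8$, every data structure satisfies
$$S=\Omega\big(n^{-\varepsilon}\max\{n^3/Q^3,\ n^{5/2}/Q^2\}\big).$$
We attain every point of this trade-off, down to near-linear space, up to factors $n^\varepsilon$. For a fixed radius we attain the trade-off $(n/Q)^2$ of [AD18] in the same sense. Thus their restriction to a fixed radius is necessary (Theorems 3 and 5).

**(ii) Higher dimensions.** For $d\ge3$ and $t\ge8$, even with a fixed radius, every data structure satisfies
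$$Q=\Omega\big(n^{1-1/(2d)}(n/S)^{2d-1}\big)\quad\text{and}\quad S=\Omega\big(n^{2d}/Q^{4d^2}\big).$$
Both endpoints are attained up to factors $n^\varepsilon$, even with a query radius (Theorems 2 and 5).

| Continuous Fréchet distance | Query time with near-linear space | Space with polylogarithmic query time |
|---|---|---|
| $d=2$, fixed radius | $n^{1/2}$ [AD18] | $n^2$ (lower bound in [AD18]) |
| $d=2$, query radius | $n^{3/4}$ | $n^3$ |
| $d\ge3$, either version | $n^{1-1/(2d)}$ | $n^{2d}$ |

**(iii) General predicates.** Let $F$ be nondegenerate in its $p$ variables $x$, as defined in Section 6.3. Then the optimal endpoint bounds for Problem 3 are query time $n^{1-1/p}$ when the pairs $(x,x')$ are inputs, and space $n^p$ when they are queries (Theorem 1 and Corollary 1).

**(iv) Dynamic time warping.** For $d\ge2$ and $t\ge5$, the optimal query time with near-linear space is $n^{1-1/\Theta(td)}$, and the optimal space with polylogarithmic query time is $n^{\Theta(td)}$. The constants in these exponents are absolute (Theorem 4 and Corollary 1).

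We do not determine the interior of the trade-off for $d\ge3$, or the constants in (iv).

## 5 Outlines of the Technical Proofs

### 5.1 Outline of the lower bounds

A pointer machine needs much space if the graph that joins each query to its answers is dense and has no large complete bipartite subgraph. The usual source of such graphs is a family of thin slabs. We therefore have to build slabs out of curved, one-sided predicates.

Take one range, and a set of points on its boundary. Perturb the range by $\eta c$, and push each point off the boundary by $\eta y$. As $\eta\to0$, the predicate becomes a linear inequality $y\le\langle c,\phi(\theta)\rangle$, where $\theta$ is the position on the boundary. A second level receives the opposite perturbation and supplies the opposite inequality. The result is a slab in a linear space of functions, and the dimension of that space is the number of parameters of the range.

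For the Fréchet distance we apply this to a segment matched against two vertices $a,b$ that appear in the wrong order. The segment must pass through the flat disk bounded by the intersection of the two spheres of radius $\rho$ around $a$ and $b$. For $d\ge3$ this intersection is connected, and all $2d$ coordinates of $a$ and $b$ are visible in the first-order motion of any small piece of it. In the plane it consists of two points. All four coordinates become visible only when the radius varies.

### 5.2 Outline of the data structures

We rewrite the Fréchet predicates so that none reads more than $2d$ parameters from either side. This gives the upper bounds for $d\ge3$.

In the plane a single predicate is responsible for the shape of the trade-off. It asks on which side of a line an intersection point of two circles lies. If the radius is regarded as time, the intersection point traces a curve in $\mathbb R^3$. Partitioning these curves gives space $n^{3/2}$ and query time $n^{1/2}$. The rest of the trade-off follows by interpolation.

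### 5.3 Organization

Section 6 contains the lower bounds, and Section 7 the data structures. Section 8 lists open problems.

## 6 Lower Bounds

### 6.1 The Framework

The following is a form of the arguments of Chazelle [C90] and of Chazelle and Rosenberg [CR96].

**Lemma 1.** *Take $m$ queries and at most $n$ inputs, and join each query to the inputs that it reports. If this graph has $I$ edges and no $K_{s,s}$, then $I\le C(S+mQ)$, where $C\ge1$ depends only on $s$ and $\beta$.*

*Proof.* Queries with $k<\max\{Q,2s\}$ contribute at most $2smQ$ edges. Any other query visits a rooted tree with at most $(\beta+1)k$ nodes. Mark one node of this tree for each reported element.

Repeatedly cut off a lowest subtree that contains at least $s$ marks. Each piece has fewer than $2s$ marks, and fewer than $s$ marks remain at the end. So there are at least $k/(4s)$ pieces. At least $k/(8s)$ of them have at most $L=8s(\beta+1)$ nodes.

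Each small piece gives a pair consisting of its root and $s$ reported elements stored within distance $L$ of that root. The whole structure has at most $S\,2^{(L+1)s}$ such pairs. Each pair arises from fewer than $s$ queries, because there is no $K_{s,s}$. Hence these queries contribute $O(S)$ edges. ∎

### 6.2 The Construction

Let $\phi:\Theta\to\mathbb R^p$ be a map. A *site* is a pair $(\theta,y)\in\Theta\times\mathbb R$, and a *form* is a vector $c\in\mathbb R^p$. They are *adjacent* if
$$y<\langle c,\phi(\theta)\rangle<y+1 .$$
A *$\phi$-graph* is the resulting bipartite graph on finitely many sites and forms, provided that $\langle c,\phi(\theta)\rangle$ never equals $y$ or $y+1$. Up to isomorphism, the class of $\phi$-graphs is unchanged by an invertible linear transformation of $\phi$.

We use three maps:
$$\phi_p(x)=(1,x,\dots,x^{p-1}),\qquad \phi_{\rm aff}(u,w)=(1,u,w),\qquad \phi_{\rm bil}(u,w)=(1,u,w,uw).$$
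The first is defined on $\mathbb R$, and the other two on $[0,1]^2$. Our first family of graphs is the polynomial version of Elekes's grid [E02].

**Lemma 2.** *For integers $p\ge2$ and $r,M\ge1$, there is a $K_{p,p}$-free $\phi_p$-graph with $pMr^p$ sites and $M^p$ forms, in which every form has degree $r$.*

*Proof.* Take all $c\in\{0,\dots,M-1\}^p$ and write $c(x)=\sum_{j<p}c_jx^j$. Take the sites $(x,z-\frac12)$ for integers $1\le x\le r$ and $0\le z<pMr^{p-1}$. Adjacency means $c(x)=z$. Two distinct forms agree at fewer than $p$ values of $x$. ∎

These graphs suffice at the ends of a trade-off. For the whole planar trade-off we need the optimal dependence on $r$.

**Lemma 3.** *Let $(\phi,p)$ be $(\phi_{\rm aff},3)$ or $(\phi_{\rm bil},4)$. For every $\varepsilon>0$ there is an $s$ such that the following holds for all large $n$. For all integers $1\le r,M\le n$ and $1\le N\le M^pr^{2-p}n^{-\varepsilon}$, there is a $K_{s,s}$-free $\phi$-graph with $prM$ sites and $N$ forms, in which every form has degree $r$.*

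*Proof.* Put $\Delta=r^{2-p}n^{-\varepsilon/2}$. Call a subset of $[0,1]^2$ *flat* if any $p$ of its points satisfy $|\det(\phi(\theta_1),\dots,\phi(\theta_p))|\le\Delta$. We first find $r$ points with no flat subset of size $s$.

Consider $s$ independent uniform points, and suppose that they form a flat set. Let $\theta_1,\theta_2,\theta_3$ span the largest triangle among them, and let $\alpha$ be twice its area. Almost surely $\alpha>0$. By maximality, all $s$ points lie in the parallelogram
$$\theta_3+[-1,1](\theta_1-\theta_3)+[-1,1](\theta_2-\theta_3),$$
which has area $4\alpha$. There are three cases.

- If $p=3$, flatness gives $4\alpha\le4\Delta$.
- If $p=4$ and $\alpha\le\sqrt\Delta$, the parallelogram has area at most $4\sqrt\Delta$.
- If $p=4$ and $\alpha>\sqrt\Delta$, let $\lambda=\lambda_0+\lambda_1u+\lambda_2w$ agree with $uw$ at $\theta_1,\theta_2,\theta_3$. The determinant formed with a fourth point $(u,w)$ has absolute value $\alpha|uw-\lambda|$. So all $s$ points satisfy $|uw-\lambda|\le\sqrt\Delta$. Within the unit square, this set has area at most
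$$\int_0^1\min\Big\{1,\frac{2\sqrt\Delta}{|u-\lambda_2|}\Big\}\,du=O(\sqrt\Delta\log n).$$

In each case the other $s-3$ points lie in a set that is determined by the triple and has area at most $n^{-\varepsilon/5}/r$. Among $r$ independent uniform points, the expected number of flat $s$-subsets is therefore at most
$$r^s s^3\,(n^{-\varepsilon/5}/r)^{s-3}\le s^3n^{3-\varepsilon(s-3)/5}.$$
This is less than 1 for a large constant $s$ and large $n$. Fix a set $\Theta_0$ of $r$ points with no flat $s$-subset.

The sites are $\Theta_0\times\{0,\dots,pM-1\}$. The forms are $N$ independent uniform points of $[0,M]^p$. Almost surely no equality occurs, and each form is adjacent to exactly one site over each point of $\Theta_0$.

Any $s$ sites with a common neighbor lie over distinct points, so some $p$ of them have a determinant larger than $\Delta$ in absolute value. The vectors adjacent to these $p$ sites form a parallelepiped of volume less than $1/\Delta$. It receives $s$ or more forms with probability at most
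$$\big(N/(M^p\Delta)\big)^s\le n^{-\varepsilon s/2}.$$
There are at most $(pn^2)^p$ such parallelepipeds. For large $s$, with positive probability none of them receives $s$ forms. ∎

A reporting problem *realizes* a bipartite graph if one side can be mapped to inputs and the other to queries so that a query reports exactly its neighbors.

**Lemma 4.** *Consider a data structure for a reporting problem.*

*(a) If the problem realizes the graphs of Lemma 2 with forms as inputs, then $Q=\Omega(n^{1-1/p}(n/S)^{p-1})$.*

*(b) If it realizes them with sites as inputs, then $S=\Omega(n^p/Q^{p^2})$.*

*(c) If it realizes all $\phi_{\rm aff}$-graphs with sites as inputs, and $Q\le\sqrt n$, then $S=\Omega(n^{3-\varepsilon}/Q^3)$.*

*(d) If it realizes all $\phi_{\rm bil}$-graphs with forms as inputs, and $Q\ge\sqrt n$, then $S=\Omega(n^{5/2-\varepsilon}/Q^2)$.*

*Proof.* Let $C$ be the constant of Lemma 1 for the graphs in question. We may assume that $\varepsilon$ is small and $n$ is large.

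(a) Take $M=\lfloor n^{1/p}\rfloor$ and $r=\lceil2^{p+1}CS/n\rceil$. Then $I=M^pr\ge2CS$. Hence $Q\ge I/(2Cm)=M^{p-1}/(2Cp\,r^{p-1})$.

(b) Take $r=\lceil2CQ\rceil$ and $M=\lfloor n/(pr^p)\rfloor$. The claim is trivial if $M=0$. Otherwise $I=mr\ge2CmQ$, so $S\ge I/(2C)\ge M^p/(2C)$.

(c) Take $r=\lceil2CQ\rceil$, $M=\lfloor n/(3r)\rfloor$ and $N=\lfloor M^3r^{-1}n^{-\varepsilon}\rfloor\ge1$. As in (b), $S\ge Nr/(2C)=\Omega(M^3n^{-\varepsilon})$.

(d) Since $S\ge n$, we may assume $Q\le n^{3/4-\varepsilon/2}$. Take $M=\lfloor n/(8CQ)\rfloor$, $r=\lfloor M^2n^{-(1+\varepsilon)/2}\rfloor$ and $N=n$. Then $1\le r\le n$ and $N\le M^4r^{-2}n^{-\varepsilon}$. There are $m=4rM$ queries, so $CmQ\le nr/2=I/2$. Hence $S\ge nr/(2C)$. ∎

### 6.3 Two-Level Reporting Lower Bound

We first show that any $p$ independent analytic functions can imitate the polynomials of degree less than $p$.

**Lemma 5.** *Let $\Theta$ be an open convex set in a Euclidean space. Let $\phi:\Theta\to\mathbb R^p$ be analytic, with linearly independent coordinates. Then every $\phi_p$-graph is isomorphic to a $\phi$-graph.*

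*Proof.* Choose $p$ points of $\Theta$ whose images are linearly independent, and a path in $\Theta$ through them. Approximate the path closely by a polynomial path $\gamma:[0,1]\to\Theta$. The coordinates of $\phi\circ\gamma$ are then linearly independent analytic functions, so their Wronskian is nonzero at some $x_0\in(0,1)$. Thus there is an invertible matrix $T$ with
$$\big(T\phi(\gamma(x_0+x))\big)_j=x^j+O(x^p)\qquad(0\le j<p).$$

Send the site $(x,y)$ to $(\gamma(x_0+\zeta x),y)$, and the form $c$ to $T^{\top}(c_j\zeta^{-j})_j$. The new inner product is $\sum_jc_jx^j+O(\zeta)$. The graph is defined by finitely many strict inequalities, and these are preserved for small $\zeta>0$. ∎

The next lemma turns two one-sided predicates into a slab.

**Lemma 6.** *Let $X(c)$ and $Y(\theta,y)$ be families of objects, and let $F$ be a real function of a pair of objects. Suppose that for each fixed $\theta$, as $(c,y)\to0$,*
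$$F\big(X(c),Y(\theta,y)\big)=\langle c,\phi(\theta)\rangle-y+o(\|c\|+|y|).\tag{1}$$
*Then, for any $\phi$-graph and all small $\eta>0$, a form $c$ is adjacent to a site $(\theta,y)$ if and only if*
$$F\big(X(\eta c),Y(\theta,\eta y)\big)\ge0\quad\text{and}\quad F\big(X(-\eta c),Y(\theta,-\eta(y+1))\big)\ge0 .$$

*Proof.* After division by $\eta$, the two values tend to $\langle c,\phi(\theta)\rangle-y$ and $y+1-\langle c,\phi(\theta)\rangle$. These limits are nonzero, and there are finitely many pairs. ∎

Call a polynomial $F(x,z)$ *nondegenerate in $x$* if there is an $x_0\in\mathbb R^p$ such that $F_0=F(x_0,\cdot)$ has the following properties.

- $F_0$ is irreducible, takes both signs, and has degree $\deg_zF$.
- The polynomials $F_0,\ \partial_{x_1}F(x_0,\cdot),\dots,\partial_{x_p}F(x_0,\cdot)$ are linearly independent.

The second condition says that no parameter is redundant. For example, the polynomial defining balls in $\mathbb R^d$, $d\ge2$, is nondegenerate in its $d+1$ parameters.

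**Theorem 1.** *Let $F$ be nondegenerate in $x\in\mathbb R^p$, with $p\ge2$. In Problem 3, if the pairs $(x,x')$ are the inputs, then $Q=\Omega(n^{1-1/p}(n/S)^{p-1})$. If they are the queries, then $S=\Omega(n^p/Q^{p^2})$.*

*Proof.* We have $q\ge2$. Otherwise $F_0$ would be linear in one variable, and $p+1$ polynomials of degree at most one could not be independent.

An irreducible polynomial that changes sign has a nonsingular real zero [BCR98, Theorem 4.5.1]. So a piece of the zero set of $F_0$ is an analytic graph $z(\theta)$ over an open ball in $\mathbb R^{q-1}$, with $\nabla F_0\ne0$ on it. Put
$$X(c)=x_0+c,\qquad Y(\theta,y)=z(\theta)-y\,\frac{\nabla F_0(z(\theta))}{\|\nabla F_0(z(\theta))\|^2}.$$
Then (1) holds with $\phi(\theta)=\nabla_xF(x_0,z(\theta))$.

Suppose that $\langle c,\phi\rangle$ vanishes identically. Then the polynomial $\langle c,\nabla_xF(x_0,\cdot)\rangle$ shares a $(q-1)$-dimensional set of zeros with the irreducible polynomial $F_0$, so it is a multiple of $F_0$. By the degree condition it is a constant multiple, and so $c=0$. The coordinates of $\phi$ are therefore independent.

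By Lemmas 5 and 6, Problem 3 realizes all $\phi_p$-graphs, with the pairs $(x,x')$ as forms. Apply Lemma 4(a) and (b). ∎

### 6.4 The Lower Bound for Fréchet Queries

**The gadget.** We use a version of the zig-zag of [AD18]. Write points as $(\tau,v)$ with $v\in\mathbb R^{d-1}$. Let $\ell(v,v')$ be the line $\tau\mapsto(\tau,v+\tau v')$, directed by increasing $\tau$. The *foot* of a point is its orthogonal projection onto the line.

For points $a,b$ and a line $\ell=\ell(v,v')$, call $(a,b,\ell,\rho)$ *regular* if the following hold.

1. We have $1<\rho<2$ and $\|v\pm10v'\|<\rho$, and the first coordinates of $a$ and $b$ lie in $(-3,3)$.
2. The line meets the bisector of $a$ and $b$ in a single point $z$. The foot of $b$ is strictly before $z$, and the foot of $a$ is strictly after $z$.

These are open conditions. On regular tuples define the smooth function
$$F(a,b,\ell,\rho)=\rho^2-\|z-a\|^2 .$$

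Let $Z(a,b)$ be the curve with vertices $(-10,0),a,b,(10,0)$. Let $L(\ell)$ be the segment of $\ell$ with $|\tau|\le10$. For two curves, $A\oplus A'$ has the vertices of $A$ followed by those of $A'+(30,0)$.

**Lemma 7.** *Let $(a,b,\ell,\rho)$ and $(a',b',\ell',\rho)$ be regular. Then*
$$d_F\big(Z(a,b)\oplus Z(a',b'),\ L(\ell)\oplus L(\ell')\big)\le\rho$$
*if and only if $F(a,b,\ell,\rho)\ge0$ and $F(a',b',\ell',\rho)\ge0$.*

*Proof.* Suppose that both values are nonnegative. Then $z$ lies on $L(\ell)$. Match the endpoints of $Z(a,b)$ to those of $L(\ell)$, and match both $a$ and $b$ to $z$. Do the same in the second half, and interpolate linearly. All distances are at most $\rho$, by convexity of the norm.

Conversely, a matching of width at most $\rho$ sends $a$ and $b$ to points $x$ and $x'$, in this order. Their first coordinates lie in $(-5,5)$, so both are on $L(\ell)$. Either $x$ is not after $z$, or $x'$ is not before $z$.

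In the first case, $\|z-a\|\le\|x-a\|\le\rho$, because the distance to $a$ decreases along $\ell$ up to the foot of $a$. In the second case, $\|z-a\|=\|z-b\|\le\|x'-b\|\le\rho$. The second half is treated in the same way. ∎

**Perturbing the two vertices.** Let $\theta\in\mathbb R^{d-1}$ with $\frac12\le\|\theta\|\le1$, and let $|w|\le\frac1{100}$. For $c=(c_a,c_b)\in\mathbb R^{2d}$, define $X(c)=(a,b)$ and $Y((\theta,w),y)=(\ell,\rho)$ by
$$a=(1,0)+c_a,\qquad b=(-1,0)+c_b,$$
$$\ell=\ell\Big(\theta+\frac{y\,\theta}{2\|\theta\|^2},\ \frac{w\,\theta}{\|\theta\|^2}\Big),\qquad \rho=\sqrt{1+\|\theta\|^2}.$$

Let $x(\tau)$ be the point of $\ell$ with first coordinate $\tau$. Put $G_a(\tau)=\rho^2-\|x(\tau)-a\|^2$, and define $G_b$ likewise. Up to terms of second order in $(\tau,c,y)$,
$$G_a=2(1-w)\tau+2\langle(-1,\theta),c_a\rangle-y,$$
$$G_b=-2(1+w)\tau+2\langle(1,\theta),c_b\rangle-y .$$

At $(c,y)=0$ the tuple is regular. Indeed, $z=(0,\theta)$, and $G_a'(0)>0>G_b'(0)$ puts the feet in the required order. Also $\|v\pm10v'\|\le\|\theta\|+\frac15<\rho$.

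At the point $z$ we have $F=G_a=G_b$, and its first coordinate is $O(\|c\|+|y|)$. Averaging $G_a$ and $G_b$ with weights $(1+w)/2$ and $(1-w)/2$ eliminates $\tau$ and gives
$$F=(1+w)\langle(-1,\theta),c_a\rangle+(1-w)\langle(1,\theta),c_b\rangle-y+o(\|c\|+|y|).$$
This is (1), for a map $\phi$ that is an invertible linear transformation of
$$(1,\theta_1,\dots,\theta_{d-1},\ w,w\theta_1,\dots,w\theta_{d-1}).\tag{2}$$

The radius depends only on $\theta$, so the two tuples in Lemma 6 have the same radius. They are regular for small $\eta$. By Lemma 7, Fréchet balls therefore realize every graph of the map (2). A form becomes a curve with eight vertices, and a site becomes a curve with four vertices together with a radius.

**Theorem 2.** *Let $d\ge3$ and $t\ge8$. Every data structure for the fixed-radius version of Problem 1 satisfies*
$$Q=\Omega\big(n^{1-1/(2d)}(n/S)^{2d-1}\big)\quad\text{and}\quad S=\Omega\big(n^{2d}/Q^{4d^2}\big).$$

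*Proof.* Restrict $\theta$ to an open hemisphere of the unit sphere, parametrized over the open unit ball of $\mathbb R^{d-2}$, and let $|w|<\frac1{100}$. Now every site has radius $\sqrt2$, so either side of the graph can serve as the input. Scaling gives any other fixed radius.

Since $d\ge3$, the hemisphere lies in no affine hyperplane of $\mathbb R^{d-1}$. Hence the $2d$ functions in (2) are linearly independent. By Lemma 5, all $\phi_{2d}$-graphs are realized. Apply Lemma 4(a) and (b). ∎

**Theorem 3.** *Let $d=2$ and $t\ge8$. Every data structure for the query-radius version of Problem 1 satisfies*
$$S=\Omega\big(n^{-\varepsilon}\max\{n^3/Q^3,\ n^{5/2}/Q^2\}\big).$$

*Proof.* **Case I: $Q\ge\sqrt n$.** Here the second term is the larger one. The map (2) is $(1,\theta,w,\theta w)$ on a rectangle. Rescaling the rectangle to the unit square preserves the span of these functions. So all $\phi_{\rm bil}$-graphs are realized with forms as inputs, and Lemma 4(d) applies.

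**Case II: $Q\le\sqrt n$.** We realize the $\phi_{\rm aff}$-graphs with sites as inputs, using the radius as the third parameter of a form. For $(u,w)\in[0,1]^2$, put $h=1/(1+w)$ and $g=\sqrt{2-h^2}$. Associate with the site $((u,w),y)$ the points
$$a=(u+g,\,-h-y),\qquad b=(u-g,\,-h-y).$$
Associate with the form $c=(c_0,c_1,c_2)$ the line and radius
$$\ell=\ell(c_2-c_0,\,-c_1),\qquad\rho=\sqrt{2+2c_2}.$$

The tuple is regular at $(c,y)=0$. The bisector is the vertical line at $u$, so
$$\begin{aligned}F&=2c_2+h^2-(h+y+c_2-c_0-c_1u)^2\\&=2h\,(c_0+c_1u+c_2w-y)+O(\|c\|^2+y^2).\end{aligned}$$

For the first half of the gadget, use the site $((u,w),\eta y)$ and the form $\eta c$. We cannot negate $c$ in the second half, because both halves must have the same radius. Instead we use the site $((u,1-w),-\eta(y+1))$ and the form $\eta c'$, where
$$c'=(-c_0-c_2,\,-c_1,\,c_2).$$
The last coordinates of $c$ and $c'$ agree, so the radii agree. Moreover,
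$$\langle c',\phi_{\rm aff}(u,1-w)\rangle=-\langle c,\phi_{\rm aff}(u,w)\rangle .$$
As in Lemma 6, for small $\eta$ both values of $F$ are nonnegative exactly when the site and the form are adjacent. Apply Lemma 7 and Lemma 4(c). ∎

### 6.5 Dynamic Time Warping

A sum of distances does not directly express a conjunction. We use instead the familiar device of squaring an equation to turn it into a single linear inequality, as in [Er00].

**Theorem 4.** *Let $d\ge2$, $t\ge5$ and $p=\lfloor(t(d-1)+1)/3\rfloor$. Every data structure for the fixed-radius version of Problem 2 satisfies $Q=\Omega(n^{1-1/p}(n/S)^{p-1})$ and $S=\Omega(n^p/Q^{p^2})$.*

*Proof.* In a graph of Lemma 2, adjacency means $c(x)=z$, and both sides are integers. Equivalently,
$$z^2-\tfrac12<2z\,c(x)-c(x)^2=\langle U,V\rangle,$$
where $V=(1,x,\dots,x^{2p-2},z,zx,\dots,zx^{p-1})$ and $U$ depends only on $c$. Equality never occurs.

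These vectors have $3p-1\le t(d-1)$ coordinates. Pad them with zeros, and scale all $U$ up and all $V$ down by a common factor so that $\|V\|\le1$. Split them into blocks $U_i,V_i\in\mathbb R^{d-1}$ for $1\le i\le t$.

Put $h=z^2-\frac12$ and $o_i=(10ti,0)$. Represent the site by the curve $A$ and the form by the curve $B$, where
$$A_i=o_i+(1+\eta h/t)\big(\sqrt{1-\|V_i\|^2},\,V_i\big),\qquad B_i=o_i+\eta\,(0,U_i).$$
For small $\eta$ and $i\ne j$ we have $\|A_i-B_j\|>t$. So only the diagonal traversal can cost at most $t$. Its cost is
$$t+\eta\,(h-\langle U,V\rangle)+O(\eta^2).$$
Thus, for small $\eta$, $\mathrm{DTW}(A,B)\le t$ holds exactly for adjacent pairs. Either side can be the input, and Lemma 4(a) and (b) apply. ∎

## 7 A Data Structure

### 7.1 Multilevel Semialgebraic Range Searching

For a nonzero polynomial $f$ on $\mathbb R^N$ with zero set $Z(f)$, the *cells* of $f$ are the components of $\mathbb R^N\setminus Z(f)$. We use the following results.

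**The Partition Theorem** (Guth [G15]). *Let $\Gamma$ be a finite family of varieties in $\mathbb R^N$ of dimension at most $g<N$ and of bounded description complexity. For every $D\ge1$ there is a nonzero polynomial of degree at most $D$, each of whose cells meets $O(|\Gamma|D^{g-N})$ members of $\Gamma$.*

Repeated members and members of smaller dimension are covered by adding a different $g$-flat to each member. A polynomial of degree at most $D$ has $O(D^N)$ cells, and a hypersurface of bounded degree meets $O(D^{N-1})$ of them [ST12, Theorem A.2]. None of these constants depends on $D$.

We also use quantifier elimination, cylindrical decomposition and Hardt's triviality theorem [BCR98]. The last says that the target of a continuous semialgebraic map can be split into finitely many semialgebraic pieces, over each of which the map is a trivial fibration. All three have complexity bounds that depend only on the complexity of their input.

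**Tests and steps.** A *test* is a semialgebraic relation $\Pi\subseteq X\times Y$ between a set $X$ of inputs and a set $Y$ of queries. Below, "bounded" means bounded in terms of the description complexity of the test and the constants we choose. Such bounds do not depend on the number of inputs or on any real coefficients.

A *step* for a finite multiset $P\subseteq X$ consists of the following.

- A bounded list of nonempty subsets of $P$, each labeled *canonical* or *recursive*.
- A partition of $Y$ into a bounded number of semialgebraic regions of bounded complexity.
- For each region, a *selection* of listed sets that partitions $P$. For every query $y$ in the region, $\Pi(\cdot,y)$ must be constant on each selected canonical set.

Put $\mu(U)=|U|/|P|$. The step has *$(\sigma,\kappa)$-cost at most $\eta$* if, for every region,
$$\sum_{U\text{ recursive}}\mu(U)^\sigma\le\eta\qquad\text{and}\qquad\sum_{U\text{ recursive and selected}}\mu(U)^\kappa\le\eta .$$
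A test has *type* $(\sigma,\kappa)$, where $\sigma\ge1$ and $\kappa\ge0$, if for all $\varepsilon,\eta>0$ every $P$ has a step of $(\sigma+\varepsilon,\kappa+\varepsilon)$-cost at most $\eta$.

A type remains valid when $\sigma$ or $\kappa$ is increased. Since $\eta$ is arbitrary, we may split $X$ or $Y$ into a bounded number of semialgebraic pieces and treat them separately.

Every test has type $(1,1)$. To see this, fix a large constant $r$. If $|P|\ge r$, split $P$ evenly into $r$ recursive sets, at cost at most $(2/r)^\varepsilon$. Otherwise make each element a canonical set.

To *refine* a listed set $U$ is to replace it by the sets of a step for $U$, overlaying the two partitions of $Y$.

**Lemma 8.**

*(a) A Boolean combination of a bounded number of tests of type $(\sigma,\kappa)$ has type $(\sigma,\kappa)$.*

*(b) The set of types of a test is convex.*

*(c) A test of type $(\sigma,\kappa)$ has a reporting structure with space $O(n^{\sigma+\varepsilon})$ and query time $O(n^{\kappa+\varepsilon}+k)$.*

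*Proof.* (a) Take a step of cost $\eta/2$ for the first test, with at most $B$ canonical sets. Refine each of them by a step of cost $\eta/(2B)$ for the second test. The total cost is at most $\eta$, and both tests are constant on the new selected canonical sets. Further tests are added in the same way.

(b) Let $(\sigma,\kappa)$ be a type, and let $r\ge1$ be a constant. Starting from $P$, repeatedly refine every recursive set with $\mu>1/r$ by a step of cost $\frac12$. Sizes shrink by a constant factor in each round, so there are $O(\log r)$ rounds.

The sets refined in round $i\ge0$ satisfy $\sum\mu^{\sigma+\varepsilon}\le2^{-i}$. Hence at most $2r^{\sigma+\varepsilon}$ sets are ever refined. The final step therefore has $O(r^{\sigma+\varepsilon})$ recursive sets, all with $\mu\le1/r$. By the same count, each query selects $O(r^{\kappa+\varepsilon})$ of them. These constants do not depend on $r$.

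Now let $(\sigma,\kappa)=(1-\lambda)(\sigma_0,\kappa_0)+\lambda(\sigma_1,\kappa_1)$ be a convex combination of two types. Apply the above for the first type with parameter $r^{1-\lambda}$. Refine each recursive set using the second type with parameter $r^\lambda$. This gives $O(r^{\sigma+\varepsilon})$ recursive sets with $\mu\le1/r$, of which a query selects $O(r^{\kappa+\varepsilon})$. The $(\sigma+2\varepsilon,\kappa+2\varepsilon)$-cost is $O(r^{-\varepsilon})$, which is at most $\eta$ for large $r$.

(c) Take a step of cost $\frac12$. Store its canonical sets as lists, and recurse on its recursive sets. A query finds its region in constant time. It tests one element of each selected canonical set, and reports the set if that element passes. It then recurses into the selected recursive sets. No element is reported twice.

Apart from the output, the space and time satisfy
$$S(n)\le O(n)+\sum_{U\text{ recursive}}S(|U|),\qquad Q(n)\le O(1)+\sum_{U\text{ recursive and selected}}Q(|U|).$$
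The claimed bounds follow by induction, because the cost is at most $\frac12$. ∎

A test has *$p$ input parameters* if it depends on the input only through a semialgebraic map whose image has dimension at most $p$. *Query parameters* are defined in the same way. The next lemma restates the constructions of [AMS13] and [AAEZ21] in our terms.

**Lemma 9.** *A test with $p\ge1$ input parameters has type $(1,1-1/p)$. A test with $q\ge1$ query parameters has type $(q,0)$.*

*Proof.* Replace $X$, respectively $Y$, by its image, and use induction on the dimension. In dimension zero the image has a bounded number of points, and canonical sets suffice. In general, a cylindrical decomposition splits the image into pieces that project injectively into $\mathbb R^p$, respectively $\mathbb R^q$. So we may assume that $X\subseteq\mathbb R^p$, respectively $Y\subseteq\mathbb R^q$. Extend the test to the whole space by its defining formula.

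*Input parameters.* Apply the Partition Theorem to the points of $P$, obtaining $f$. The points on $Z(f)$ are handled by induction. For each cell, list its points both as a canonical set and as a recursive set. These sets have $\mu=O(D^{-p})$.

A query $y$ selects the canonical copy if $\Pi(\cdot,y)$ is constant on the cell. This is a semialgebraic condition on $y$ of bounded complexity. Every other cell meets the zero set of a defining polynomial of $\Pi(\cdot,y)$ that is not identically zero, so there are $O(D^{p-1})$ such cells. Both sums in the cost are $O(D^{-p\varepsilon})$.

*Query parameters.* For an input $x$, let $V_x$ be the union of the zero sets of those defining polynomials of $\Pi(x,\cdot)$ that are not identically zero. Apply the Partition Theorem to the varieties $V_x$, obtaining $f$. Queries on $Z(f)$ are handled by induction.

For each cell, the inputs whose $V_x$ meets the cell form one recursive set, with $\mu=O(1/D)$. For every other input the answer is constant on the cell, and these inputs form two canonical sets. A query selects the three sets of its cell. Both sums in the cost are $O(D^{-\varepsilon})$.

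In either case, choose the constant $D$ large enough. ∎

**Remark.** In the second construction a query selects at most one recursive set. So a Boolean combination of $T$ tests with $q$ query parameters each can be handled with space $O(n^{q+\varepsilon})$ and query time $O(\log^Tn+k)$. Build the recursion tree for the first test, and attach a structure for the remaining tests to each canonical set. Each test multiplies the space by a constant and the search time by $O(\log n)$.

**Corollary 1.** *Problem 2 has a solution with space $O(n^{1+\varepsilon})$ and query time $O(n^{1-1/(td)+\varepsilon}+k)$. It has another with space $O(n^{td+1+\varepsilon})$ and query time $O(\log n+k)$. Both endpoint bounds of Theorem 1 are attained up to factors $n^\varepsilon$.*

*Proof.* For each pair of curve lengths, $\mathrm{DTW}(A,B)\le\rho$ is a test with $td$ input parameters and $td+1$ query parameters. Problem 3 is a conjunction of two tests, each of which reads $p$ parameters of $(x,x')$. ∎

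### 7.2 Intersection Points of Growing Circles

Let $a\ne b$ be points in the plane. For $\rho\ge\|a-b\|/2$, the *tip* $z(\rho)$ of $(a,b)$ is the point at distance $\rho$ from both that lies on or to the left of the directed line $ab$. The *tip test* has input $(a,b)$. Its query is a radius $\rho$ and an open halfplane $H$. It is true if $z(\rho)$ exists and lies in $H$.

The tip test has four input parameters and three query parameters. Interpolating between the resulting types $(1,\frac34)$ and $(3,0)$ gives only $(\frac53,\frac12)$. The following lemma does better.

**Lemma 10.** *The tip test has type $(\frac32,\frac12)$.*

*Proof.* A test with two query parameters has types $(2,0)$ and $(1,1)$, and hence type $(\frac32,\frac12)$. In particular, we may set aside all queries whose radius lies in a set of bounded size.

The points $(z(\rho),\rho)$ lie on the hyperbola
$$\gamma_{ab}=\{(z,\rho)\in\mathbb R^3:\ \|z-a\|^2=\|z-b\|^2=\rho^2\}.$$
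Apply the Partition Theorem to these curves. We get a polynomial $f$ of degree at most $D$, each of whose cells meets $O(|P|/D^2)$ of them. A hyperbola is either contained in $Z(f)$ or meets it in at most $2D$ points. We treat the two kinds of input separately.

**Hyperbolas not contained in $Z(f)$.** The *events* of an input are the value $\|a-b\|/2$ and the values of $\rho$ at which its hyperbola meets $Z(f)$. There are at most $(2D+1)|P|$ events in all. Choose $O(D^4)$ breakpoints so that each open interval $J$ of the resulting partition of the $\rho$-axis contains at most $|P|/D^3$ events. Set aside the queries whose radius is a breakpoint.

We list two families of recursive sets. The first consists of the sets $E(J)$ of inputs that have an event in $J$.

For the second, build a balanced binary tree whose leaves are the intervals $J$. The events of an input cut the $\rho$-axis into $O(D)$ open intervals. On each of those where the tip exists, $(z(\rho),\rho)$ stays in a single cell $\Omega$. The leaves contained in such an interval are consecutive, so they are the disjoint union of the leaf sets of $O(\log D)$ nodes $v$. Put the input into the set $U(v,\Omega)$ for each of these nodes. Then
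$$\mu(U(v,\Omega))=O(D^{-2}),\qquad\sum_{v,\Omega}\mu(U(v,\Omega))=O(D\log D).\tag{3}$$

Next we list the canonical sets. For each $J$, the inputs outside $E(J)$ whose tip does not exist on $J$ form one canonical set.

By Hardt's theorem, $J$ splits into a bounded number of points and open intervals $J'$ over which $\mathbb R^3\setminus Z(f)$ is a trivial fibration. Thus every component $W$ of $(\mathbb R^2\times J')\setminus Z(f)$ has a connected slice at each height $\rho\in J'$. For an input outside $E(J)$ whose tip exists on $J$, the point $(z(\rho),\rho)$ stays in one such component throughout $J'$. For each $W$, list these inputs as a canonical set.

Consider a query $(\rho,H)$ with $\rho\in J'\subseteq J$. The line $\partial H\times\{\rho\}$ meets at most $D+1$ cells. The query selects:

- the set $E(J)$ and the canonical set of inputs without a tip;
- the sets $U(v,\Omega)$, for every cell $\Omega$ met by the line and every node $v$ on the path from the root to $J$;
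- the canonical sets of those components $W$ over $J'$ that lie in the other cells.

These sets partition the inputs under consideration. The slice of a selected component $W$ is connected and avoids $\partial H$, so the test is constant on its canonical set. The selection depends semialgebraically on the query.

By (3), and because $\mu(E(J))\le D^{-3}$, the two sums in the cost are at most
$$O(D\log D)\cdot O(D^{-2})^{1/2+\varepsilon}+O(D^4)\,D^{-9/2}$$
and
$$O(D\log D)\cdot O(D^{-2})^{1/2+\varepsilon}+D^{-3/2}.$$
Both tend to zero as $D$ grows. Fix $D$ so that they are at most $\eta/2$.

**Hyperbolas contained in $Z(f)$.** We show that on these inputs the test is a Boolean combination of tests with two query parameters. Lemma 8(a) then supplies a step of cost $\eta/2$.

Set aside the at most $D$ radii at which $f(\cdot,\rho)$ vanishes identically. Take a cylindrical decomposition adapted to $f$, with the variables ordered as $(\rho,z_1,z_2)$. Let $K\subseteq Z(f)$ be one of its pieces. At a remaining radius, a nonempty slice $K_\rho$ is a point, a vertical interval, or a graph over an interval. So one coordinate $z_i$, depending only on $K$, is injective on $K_\rho$.

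The set $z_i(K_\rho\cap H)$ is a union of a bounded number of points and intervals. Split the query space into a bounded number of pieces, on each of which this union has a fixed combinatorial form. On such a piece its endpoints $\xi_1,\xi_2,\dots$ are semialgebraic functions of the query. The tip test is then a Boolean combination of the tests
$$(z(\rho),\rho)\in K,\qquad z_i(\rho)<\xi_j,\qquad z_i(\rho)>\xi_j,$$
each taken to be false if the tip does not exist. Each of them depends on the query only through $(\rho,\xi_j)$. ∎

### 7.3 Continuous Fréchet Queries

We treat each pair of curve lengths separately.

**High-level predicates.** In the following predicates, $a$ and $b$ are vertices of one curve, with $a$ before $b$. The remaining object belongs to the other curve.

- **(V)** The vertex $a$ is within distance $\rho$ of a given vertex.
- **(E)** The vertex $a$ is within distance $\rho$ of a given edge.
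- **(M)** The directed line $\ell$ supporting a given edge has points $x,x'$, with $x$ not after $x'$, such that $\|x-a\|\le\rho$ and $\|x'-b\|\le\rho$.

**Lemma 11** ([AG95, AD18]). *In every dimension, the condition $d_F(A,B)\le\rho$ is a Boolean combination of the predicates (V), (E) and (M).*

*Proof.* If one curve is a point, (V) suffices. Otherwise a matching follows one of a bounded number of monotone staircases of edge pairs. A staircase assigns to each edge a sequence of interior vertices of the other curve.

For a pair of edges, the pairs of points at distance at most $\rho$ form a convex set. So a staircase carries a matching of width at most $\rho$ exactly when two conditions hold. The first vertices and the last vertices must be within distance $\rho$. On every edge, the assigned vertices must be matchable in order.

Parametrize the line of an edge so that the edge is $[0,1]$. Let $[\alpha_j,\beta_j]$ be the part of the line within distance $\rho$ of the $j$-th assigned vertex. For the second condition it is necessary that each of these intervals meets $[0,1]$, which is (E), and that $\alpha_i\le\beta_j$ for $i<j$, which is (M). This is also sufficient: match the $j$-th vertex to $\max\{0,\alpha_1,\dots,\alpha_j\}$. ∎

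**Low-level predicates.** Let **(L)** be the test that a vertex is within distance $\rho$ of the line supporting an edge. Predicate (E) holds exactly when (V) holds for an endpoint of the edge, or (L) holds and the vertex lies between the two hyperplanes orthogonal to the edge through its endpoints.

When $a$ and $b$ belong to the query, predicate (M) reads $2d+1$ query parameters. The next lemma removes one of them.

**Lemma 12.** *Predicate (M) holds if and only if (L) holds for both $a$ and $b$, and at least one of the following holds.*

- **(M1)** *The foot of $a$ on $\ell$ is not after the foot of $b$.*
- **(M2)** *The foot of one of $a,b$ is at least as close to the other vertex as to its own.*
- **(M3)** *The line $\ell$ meets the flat disk $\{x:\|x-a\|=\|x-b\|\le\rho\}$.*

*In the plane, with $u$ the unit direction of $\ell$, condition (M2) may be replaced by*

- **(M2′)** $\ \|b-a\|^2\le2\rho\,|\det(b-a,u)|$.

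*Proof.* Clearly (L) is necessary for both vertices, so assume it. Under (M1), take $x$ and $x'$ to be the two feet. Under (M2), take both to be the foot in question. Under (M3), take both to be a point of $\ell$ in the disk.

Conversely, suppose that (M) holds and that (M1) and (M2) fail. Then $\ell$ crosses the bisector of $a$ and $b$ at a point $z$ strictly after the foot of $b$ and strictly before the foot of $a$. The argument of Lemma 7 gives $\|z-a\|\le\rho$, which is (M3).

In the plane it suffices to show that (M2) implies (M2′), and that (M2′) implies (M). Let $\ell$ be the first coordinate axis, and put $W=|a_2-b_2|$. Since $|a_2|,|b_2|\le\rho$, we have $|a_2+b_2|\le2\rho-W$.

Condition (M2) says that $(a_1-b_1)^2\le W|a_2+b_2|$, and (M2′) says that $(a_1-b_1)^2\le W(2\rho-W)$. This gives the first implication.

The disks of radius $\rho$ around $a$ and $b$ cut chords from $\ell$. Their half-lengths $h_a,h_b$ satisfy
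$$(h_a+h_b)^2\ge2\rho^2-\tfrac12\big((a_2+b_2)^2+W^2\big)\ge W(2\rho-W).$$
Under (M2′) the chords therefore meet, and (M) holds. ∎

Condition (M2′) is an algebraic form of the angle test in [AD18].

**The data structure.**

**Theorem 5.** *Problem 1 has data structures with query time $O(n^{\kappa+\varepsilon}+k)$ and space $O(n^{\sigma+\varepsilon})$ in each of the following cases.*

*(a) Any $d\ge2$, query radius: $0\le\kappa\le1-\frac1{2d}$ and $\sigma=2d(1-\kappa)$.*

*(b) $d=2$, fixed radius: $0\le\kappa\le\frac12$ and $\sigma=2-2\kappa$.*

*(c) $d=2$, query radius: $0\le\kappa\le\frac34$ and $\sigma=\max\{3-3\kappa,\ \frac52-2\kappa\}$.*

*For $\kappa=0$, the query time can be made $\log^{O(1)}n+O(k)$.*

*Proof.* By Lemmas 8, 11 and 12, it suffices to show that every low-level test has the types at the vertices of the claimed trade-off. The last sentence then follows from the remark after Lemma 9.

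(a) A point or a halfspace has $d$ parameters, and a line has $2d-2$. The radius adds one query parameter. So (V), (L) and the halfspace tests have at most $2d$ parameters on each side. The same holds for (M1) and (M2), which do not involve $\rho$.

Consider (M3). If $a$ and $b$ belong to the input, it has $2d$ input parameters and $2d-1$ query parameters. If they belong to the query, it depends on the query only through the disk. The disk is determined by its center, normal direction and radius, which make $d+(d-1)+1=2d$ parameters. By Lemma 9, all tests have types $(1,1-\frac1{2d})$ and $(2d,0)$.

(b) In the plane, use (M2′) in place of (M2). Both (M1) and (M2′) depend on the two vertices only through $b-a$.

The disk in (M3) is now the segment between the tips of $(a,b)$ and $(b,a)$. The line meets it exactly when $\|a-b\|\le2\rho$ and the two tips do not lie in the same open halfplane bounded by $\ell$. For a fixed radius, a tip is a point determined by its own curve. Hence every test has at most two parameters on each side, and has types $(1,\frac12)$ and $(2,0)$.

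(c) Use the same tests as in (b). A tip of two query vertices is a point determined by the query. So, apart from the tests on tips of input vertices, every test has at most two input parameters and three query parameters. Such a test has types $(3,0)$ and $(1,\frac12)$, and hence also $(\frac32,\frac12)$ and $(1,\frac34)$.

The tests on tips of input vertices have types $(3,0)$ and $(1,\frac34)$ by Lemma 9, and type $(\frac32,\frac12)$ by Lemma 10. The points $(3,0)$, $(\frac32,\frac12)$ and $(1,\frac34)$ are the vertices of the claimed trade-off. ∎

## 8 Conclusions

For curves with a constant number of vertices, we have determined the pointer machine complexity of continuous Fréchet range reporting up to factors $n^\varepsilon$. The result covers the whole trade-off in the plane and both of its ends in every higher dimension. The exponents do not depend on the number of vertices once it is at least eight. Under dynamic time warping no such independence is possible. Several questions remain.

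1. What is the trade-off between the two endpoints for $d\ge3$? The planar case suggests that it has breakpoints.
2. How much space do fast queries need under the planar *discrete* Fréchet distance with a query radius? The exponent is at least 2 by [AD18] and at most 3 by Lemma 9.
3. What are the exact exponents for dynamic time warping?
4. Can the bounds be beaten on a word RAM, or when a query only asks whether its range is empty?
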